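\documentclass[12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cis}{cis}
\DeclareMathOperator{\MT}{MT}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\mep}{\mu_{\mathrm{ep}}}
\newcommand{\mrm}{\mu_{\mathrm{rm}}}
\newcommand{\mch}{\mu_{\mathrm{ch}}}
\newcommand{\mg}{\mu_{\mathrm{g}}}
\newcommand{\rt}{\tilde r}
\newcommand{\ta}{\tilde\alpha}

\title[Moments in Sawin's refined random matrix model]{A short proof of the moment theorem for Sawin's refined random matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sawin reweighted Haar measure on $U(N)$ by the density of a random Euler product over $\mathbb F_q[u]$, and proved that the moments of the characteristic polynomial then match the CFKRS prediction up to an explicit error. We give a short proof, with a smaller error and for more values of $q$. The idea is to write the weight as an absolutely convergent superposition of exponentials of traces. This one representation controls the weight under both Haar and Gaussian measure, and the estimate behind it also continues the arithmetic factor of the prediction. Sawin's theorems on polynomials of low and high degree follow as well.
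\end{abstract}

\maketitle

\section{Introduction}

We first recall the two classical models for an $L$-function over $\mathbb F_q[u]$ and the hybrid of them introduced by Sawin \cite{Saw}. We then state the three theorems about this hybrid that we shall prove. Throughout, $q\ge5$ is a prime power.

A power series $L$ in $q^{-s}$ with constant term $1$ has two systems of coordinates, $(c_d)$ and $(b_n)$, given by
\[
L(s)=1+\sum_{d\ge1}c_dq^{-ds}=\exp\Bigl(\sum_{n\ge1}\frac{b_nx^n}{\sqrt n}\Bigr),\qquad x=q^{1/2-s}.
\]
Choose independent uniform angles $\theta_{\mathfrak p}$, one for each monic irreducible $\mathfrak p\in\mathbb F_q[u]$, and put $\xi(\mathfrak p)=e^{i\theta_{\mathfrak p}}$. Let $\mep$ be the law of $L_\xi(s)=\prod_{\mathfrak p}(1-\xi(\mathfrak p)|\mathfrak p|^{-s})^{-1}$, where $|f|=q^{\deg f}$. Let $\mrm$ be the law of $L_M(s)=\det(I-xM)$ for a Haar-distributed $M\in U(N)$. With $\sigma_n=\sqrt{n/q^n}$, we have
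\begin{equation}\label{bn}
b_n(L_\xi)=\sigma_n\sum_{md=n}\ \sum_{\deg\mathfrak p=d}\frac{e^{im\theta_{\mathfrak p}}}{m},\qquad b_n(L_M)=-\frac{\tr M^n}{\sqrt n}.
\end{equation}

Fix $\beta\in(\frac14,\frac12)$, and set $k=\lfloor N^\beta\rfloor$ and $b=(b_1,\dots,b_k)$. We also write $\mep$ and $\mrm$ for the corresponding laws of $b$. Let $\mg$ be the Gaussian measure $\pi^{-k}e^{-|b|^2}db$ on $\C^k$, and let $W$ be the density of $b(L_\xi)$ with respect to $\mg$. Sawin's measure, which he calls the \emph{chimera}, is
\[
\mch=\frac{W(b)\,\mrm}{\int W\,d\mrm}.
\]
This is his definition after a rescaling: if $F$ is the Lebesgue density of the first $k$ coefficients of $\log L_\xi$, then $W(b)=F(b_1/\sigma_1,\dots,b_k/\sigma_k)/\prod_n(\pi^{-1}\sigma_n^2e^{-|b_n|^2})$. We shall see that $W$ exists and can be taken continuous, and we use that version.\footnote{The choice is immaterial once $N\ge2k$. The analytic map from the eigenangles of $M$ to $b$ then has generic rank $2k$, so the law of $b(L_M)$ is absolutely continuous.}

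Give $c_d$ and $\overline{c_d}$ degree $d$. By a \emph{polynomial} we mean a polynomial in these variables. It is equivalent to use $b_n$ and $\overline{b_n}$, with degree $n$. Write $\|\phi\|_2$ for the norm in $L^2(\mrm)$.

\begin{theorem}\label{lf}
Let $\phi$ be a polynomial of degree at most $k$. If $N$ is large in terms of $\beta$, then
\[
\int\phi\,d\mch=\int\phi\,d\mep+O\Bigl(e^{-(\frac12-o(1))N^{1-\beta}\log(N^{1-\beta})}\|\phi\|_2\Bigr).
\]
Neither the implied constant nor the $o(1)$ depends on $q$ or $\phi$.
\end{theorem}

\begin{theorem}\label{hf}
Suppose $q\ge7$. Let $\phi$ be a polynomial that is orthogonal in $L^2(\mrm)$ to every polynomial of degree at most $k$. If $N$ is large in terms of $\beta$, then
\[
\int\phi\,d\mch=O_q\bigl(N^{-\beta\frac{q-2}4}\|\phi\|_2\bigr).
\]
\end{theorem}

These are Theorems 1.2 and 1.3 of \cite{Saw}, where they are proved for $q>5$ and $q>11$ respectively.

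\subsection{Moments}
The model was designed for the $L$-functions of primitive characters of $\mathbb F_q(u)$ ramified only at infinity. Let $r,\rt\ge0$ be integers and put $R=r+\rt$. For the moment of this family with $r$ factors $L$ and $\rt$ factors $\overline L$, the recipe of \cite{CFKRS,AK} predicts
\[
\MT_N^{r,\rt}(s_1,\dots,s_R)=\prod_{j>r}x_j^{-N}\sum_{\substack{S\subseteq\{1,\dots,R\}\\|S|=\rt}}\ \prod_{j\in S}x_j^N\sum_{\prod_{j\in S}f_j=\prod_{j\notin S}f_j}\ \prod_{j\in S}|f_j|^{s_j-1}\prod_{j\notin S}|f_j|^{-s_j}.
\]
Here $x_j=q^{1/2-s_j}$, the $f_j$ are monic polynomials in $\mathbb F_q[u]$, and each inner sum is continued meromorphically. The poles on the critical line cancel in the sum over $S$.

\begin{theorem}\label{main}
If $s_1,\dots,s_R$ have real part $\frac12$, then
\[
\int\prod_{j\le r}L(s_j)\prod_{j>r}\overline{L(s_j)}\,d\mch=\MT_N^{r,\rt}(s_1,\dots,s_R)+O_{q,r,\rt}\Bigl(N^{\frac{R^2}2-\frac{q-4}4}\Bigr).
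\]
\end{theorem}

Sawin's moment theorem \cite[Theorem 1.5]{Saw} is this formula for $q>11$, with $\beta\frac{q-2}4$ in place of $\frac{q-4}4$. Since $q-4>\beta(q-2)$ for $q\ge7$, Theorem \ref{main} contains it, and the saving in the exponent is larger by a factor of about $1/\beta>2$. We do not reach the error $O(N^{-A})$, for every $A$, that is conjectured in \cite{Saw}.

\subsection{Prior work}
Keating and Snaith \cite{KS} used Haar-random matrices to predict the leading term of the moments of $\zeta$. Gonek, Hughes and Keating \cite{GHK} accounted for the arithmetic factor in that term by a hybrid model. Sawin's model also captures lower-order terms. As far as we know, his is the only earlier proof of the results above.

That proof has four parts. It bounds the Laplace transform of $F$, using separate estimates for small, intermediate and large frequencies. It deduces a bound for $\sup W$ and, again in three ranges, bounds for each Hermite coefficient of $W$. It transfers these bounds to $U(N)$ by the total variation theorem of Johansson and Lambert \cite{JL}. Finally, it expands the moment in irreducible characters and recovers the main term from Jacobi--Trudi determinants and the coefficient bounds of \cite{Saw20}.

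From \cite{Saw} we take the factorization of the Laplace transform over primes and the plan of approximating $W$ by a polynomial. Our Lemma \ref{oneprime} is a cruder relative of \cite[Proposition 2.10]{Saw}, with a much shorter proof. The other three parts are replaced. No result of \cite{Saw} or \cite{Saw20} is assumed. The theorem of Johansson and Lambert is needed only for Theorem \ref{lf}, whose error term comes from it, and plays no part in Theorems \ref{hf} and \ref{main}.

Our other tools are classical. The integral representation uses Bargmann's transform \cite{Bar} and a decomposition in the style of Hoeffding \cite{Hoe}. Lemma \ref{cauchy} follows from Gessel's identity \cite{Ges}, and its second part is due to Diaconis and Shahshahani \cite{DS}. Lemma \ref{ratios} is the ratios formula for $U(N)$ \cite{Day,CFZ,CFS,BG}, which we prove by Heine's argument for orthogonal polynomials (compare \cite{BDS}). Formulas for twisted moments related to Lemma \ref{twisted} appear in \cite{BC}. Verreault and Xu \cite{VX} use an exact Haar--Gaussian identity of the same kind for a different problem.

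\subsection{Proof sketch}
Consider the exponentials $e_z(b)=\exp(2z\cdot b-z\cdot z)$, with $z$ complex. By the Cauchy identity, $e_z$ is no larger in $L^2(\mrm)$ than in $L^2(\mg)$. So if $W$ is written as a superposition of the $e_z$, the triangle inequality estimates it for both measures at once.

Bargmann's inversion formula gives such a superposition in terms of $B(z)=\int e_z\,d\mep$, but it loses a constant factor in each of the $k$ variables. To avoid this, we split $B$ according to the set of variables on which each piece depends. In the $n$th variable $B$ stays bounded on a ball of radius $q^{n/7}$, so the Schwarz lemma gains a factor $q^{-n/7}$ whenever that variable occurs. The superposition then converges uniformly in $k$.

Discarding large $z$ and expanding the remaining exponentials gives a polynomial of degree $N$ close to $W$. A moment twisted by such a polynomial is given \emph{exactly} by the CFKRS recipe applied to a Gaussian integral. That integral is close to a value of $B$, and this value is the arithmetic factor.

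\section{Random Euler products}\label{sec:ep}

In this section $k$ is any positive integer, and no constant depends on it. View $b\in\C^k$ as a vector in $\R^{2k}$, and write $\cis\theta=(\cos\theta,\sin\theta)$. The letter $z=v+iw$ denotes a point of $\C^{2k}$, with $v,w$ real and with components $z_n=v_n+iw_n\in\C^2$. The dot product is complex bilinear, and $|z|^2=|v|^2+|w|^2$. Put
\[
e_z(b)=\exp(2z\cdot b-z\cdot z),\qquad B(z)=\int e_z\,d\mep .
\]
The function $B$ is entire, because $b(L_\xi)$ is bounded.

Call a probability measure $\mu$ on $\C^k$ \emph{subgaussian} if $\int e_v\,d\mu\le1$ for all real $v$. The measure $\mg$ is an example. A Gaussian integral and the identity $|e_z|^2=e^{2|z|^2}e_{2v}$ give
\begin{equation}\label{gauss}
\int e_ze_{z'}\,d\mg=e^{2z\cdot z'},\qquad \|e_z\|_{L^2(\mu)}\le e^{|z|^2}\quad\text{for subgaussian }\mu.
\end{equation}

For $t\in\C$, let $t\circ z=(t^nz_n)_n$ and expand $e_{t\circ z}=\sum_{d\ge0}t^de_{z,d}$. Each $e_{z,d}$ is a polynomial in $b,\bar b$ of degree at most $d$. As $z$ varies, the $e_{z,d}$ with $d\le D$ span all such polynomials of degree at most $D$. Indeed, the coefficient of $z^a$ in $e_z$ is a nonzero multiple of the corresponding monomial in the real coordinates of $b$, plus terms of lower degree.

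\subsection{The integral at one prime}
In the next lemma, $y$ is the frequency attached to the prime itself, and $f+ig$ collects the contribution of its higher powers.

\begin{lemma}\label{oneprime}
There are absolute constants $C\ge1\ge c>0$ with the following property. Let $y=v+iw\in\C^2$. Let $f,g$ be real trigonometric polynomials with no terms of frequency $0$ or $\pm1$. Suppose that $|f|,|f'|\le a$ and $|g|,|g'|,|g''|\le a'$. Then
\[
I=\int_0^{2\pi}e^{2y\cdot\cis\theta+f(\theta)+ig(\theta)}\frac{d\theta}{2\pi}
\]
satisfies $|I|\le\kappa(y)\Lambda(a,a')$, where
\begin{align*}
\kappa(y)&=\min\Bigl\{e^{|v|^2-|w|^2+C|y|^3},\ e^{\frac32|v|^2}(1+c|w|^2)^{-1/4}\Bigr\},\\
\Lambda(a,a')&=e^{C\min(a,a^2)}(1+Ca'^2)^{1/4}.
\end{align*}
\end{lemma}

\begin{proof}
We have $\int e^{2v\cdot\cis\theta}\frac{d\theta}{2\pi}=\sum_j|v|^{2j}/j!^2\le e^{|v|^2}$, which gives the trivial bound $|I|\le e^{|v|^2+a}$.

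\emph{The first bound.} If $|y|,a,a'\le1$, expand the exponential to second order. By orthogonality,
\[
I=1+y\cdot y+O(|y|^3+a^2+a'^2).
\]
Hence $|I|\le\exp(|v|^2-|w|^2+O(|y|^3+a^2+a'^2))$, which suffices. If one of $|y|,a,a'$ exceeds $1$, the trivial bound suffices for large $C$, because $a+|w|^2\le2+\min(a,a^2)+|y|^3$. Let $C_0$ be a value of $C$ for which the first bound holds. It continues to hold for all larger $C$.

\emph{The second bound.} Put $J=|I|e^{-\frac32|v|^2}$ and $\delta=1/(2C_0)$. For $|y|\le\delta$, the first bound gives $J\le\Lambda e^{-|w|^2/2}$, which suffices. For $|y|\ge\delta$ it is enough to find absolute constants $C_1,\epsilon>0$ with
\begin{equation}\label{two}
J\le C_1\Lambda|w|^{-1/2}\qquad\text{and}\qquad J\le(1-\epsilon)\Lambda.
\end{equation}
Indeed, these give $(J/\Lambda)^4(1+c|w|^2)\le(1-\epsilon)^4+cC_1^4$, which is at most $1$ for small $c$.

The first inequality in \eqref{two} follows from the trivial bound if $a'\ge|w|$, so suppose $a'<|w|$. The phase is $\psi=2|w|\cos(\theta-\theta_0)+g$, and $|\psi''|\le3|w|$. The circle splits into four arcs, on each of which either $|\psi'|$ or $|\psi''|$ is at least $(\sqrt2-1)|w|$ throughout. The amplitude $e^{2v\cdot\cis\theta+f}$ has supremum and total variation at most
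\[
V\ll(1+|v|+a)e^{2|v|+a}\ll e^{\frac32|v|^2}\Lambda .
\]
An arc of the first kind contributes $O(V\min(1,|w|^{-1}))$, by integration by parts. An arc of the second kind contributes $O(V|w|^{-1/2})$, by van der Corput's second derivative test \cite[Chapter VIII, \S1.2]{Ste}. This proves the first inequality.

For the second, let $J^\circ(y)$ be the value of $J$ when $f=g=0$. It is continuous, and it tends to $0$ at infinity because $J^\circ\le e^{-|v|^2/2}$ and $J^\circ\ll|w|^{-1/2}$. It is less than $1$ for $y\ne0$, since if $v=0$ the phase is not constant. So there is $\epsilon>0$ with $J^\circ\le1-3\epsilon$ on $|y|\ge\delta$. If $a+a'\le\epsilon$, then $|e^{f+ig}-1|\le2\epsilon$, and so $J\le J^\circ+2\epsilon\le1-\epsilon$. If $a+a'>\epsilon$, then $J\le e^a\le\Lambda/2$, provided $C$ is large in terms of $\epsilon$.
\end{proof}

\subsection{The product over primes}
Let $E_n$ be the number of primes of degree $n$, and let $A_n=\sum_{d\mid n,\,d<n}E_d$. From $\sum_{d\mid n}dE_d=q^n$ we get
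\begin{equation}\label{count}
A_n\le2q^{n/2},\qquad 1-2q^{-n/2}\le E_n\sigma_n^2\le1,\qquad E_n-A_n\ge q.
\end{equation}
For the last inequality, $E_n-A_n$ equals $q$ when $n=1$ and $q(q-3)/2$ when $n=2$. When $n\ge3$ it is at least $q^{n/2}(q^{n/2}-2-2n)/n\ge q^{n/2}$, because $5^{n/2}\ge3n+2$.

By \eqref{bn} and independence, $\int e^{2z\cdot b}d\mep$ is a product over the primes of degree at most $k$. The factor at a prime of degree $d$ is the integral of Lemma \ref{oneprime} with
\[
y=\sigma_dz_d,\qquad f+ig=\sum_{2\le m\le k/d}\frac2m\,\sigma_{md}\,z_{md}\cdot\cis(m\theta).
\]
Since $2\sum_{m\ge2}m^{-3}<1$, we may take $a=\max n^4\sigma_n|v_n|$ and $a'=\max n^4\sigma_n|w_n|$, where $n$ runs over the proper multiples of $d$ up to $k$. Then $\Lambda(a,a')$ is at most the product over these $n$ of $\Lambda(n^4\sigma_n|v_n|,n^4\sigma_n|w_n|)$. Collecting the factors that involve $z_n$, we obtain
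\begin{equation}\label{product}
|B(z)|\le\prod_{n\le k}G_n(z_n),
\end{equation}
where, for $y=v+iw\in\C^2$,
\[
G_n(y)=e^{|w|^2-|v|^2}\,\kappa(\sigma_ny)^{E_n}\,\Lambda(n^4\sigma_n|v|,n^4\sigma_n|w|)^{A_n}.
\]
Note that $G_n(0)=1$. Define
\[
G_n^*(y)=\sup\bigl\{|\varphi(y)-\varphi(0)|:\varphi\text{ entire on }\C^2,\ |\varphi|\le G_n\bigr\},
\]
so that $G_n^*\le G_n+1$. Also put $h_\ell(y)=e^{-|v|^2/5}(1+|w|)^{-\ell/2}$.

\begin{lemma}\label{schwarz}
For $5\le\ell\le q$ and all $n\ge1$,
\begin{align}
G_n^*(y)&\ll q^{-n/7}|y|&&\text{if }|y|\le q^{n/7},\label{near}\\
G_n^*(y)e^{-|y|^2}&\ll_\ell q^{-n/7}h_\ell(y)&&\text{for all }y.\label{far}
\end{align}
The implied constants do not otherwise depend on $q$.
\end{lemma}

\begin{proof}
The first bound in the definition of $\kappa$, together with \eqref{count}, gives
\[
\log G_n(y)\ll n^9q^{-n/2}(|y|^2+|y|^3)
\]
whenever the left side is positive. So $G_n\ll1$ on the ball $|y|\le q^{n/7}$. The Schwarz lemma, applied on complex lines through $0$, gives \eqref{near}.

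The second bound in the definition of $\kappa$ gives
\begin{equation}\label{crude}
G_n(y)e^{-|y|^2}\le e^{-|v|^2/2}(1+c\sigma_n^2|w|^2)^{-E_n/4}\,\Lambda(n^4\sigma_n|v|,n^4\sigma_n|w|)^{A_n}.
\end{equation}
Suppose first that $q^n$ is large in terms of $\ell$. Then $n^8A_n/E_n$ is small. By Bernoulli's inequality, the last factor of \eqref{crude} is at most $e^{|v|^2/4}(1+c\sigma_n^2|w|^2)^{E_n/8}$, and
\[
(1+c\sigma_n^2|w|^2)^{E_n/8}\ge\Bigl(1+\frac{cE_n\sigma_n^2|w|^2}{4\ell}\Bigr)^{\ell/2}\gg_\ell(1+|w|)^\ell .
\]
Hence $|y|(G_n(y)+1)e^{-|y|^2}\ll_\ell h_\ell(y)$. But $G_n^*(y)\ll q^{-n/7}|y|(G_n(y)+1)$ for every $y$: this is \eqref{near} inside the ball, and it is trivial outside. So \eqref{far} holds.

Only finitely many pairs $(q,n)$ remain. For each of them, \eqref{crude} is
\[
\ll e^{-|v|^2/2+O(|v|)}(1+|w|)^{-(E_n-A_n)/2}\ll h_\ell(y)
\]
by \eqref{count}, and the factor $q^{-n/7}$ can be absorbed in the constant.
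\end{proof}

Let $\Pi_n$ be the operator that sets $z_n=0$. For $T\subseteq\{1,\dots,k\}$, put
\[
B_T=\prod_{n\in T}(1-\Pi_n)\prod_{n\notin T}\Pi_n\,B .
\]
This is an entire function of $(z_n)_{n\in T}$, and it is the same for every $k\ge\max T$. Start from \eqref{product} and apply the operators one variable at a time. Each $\Pi_n$ replaces $G_n$ by $G_n(0)=1$, and each $1-\Pi_n$ replaces $G_n$ by $G_n^*$. Therefore
\begin{equation}\label{pieces}
B=\sum_TB_T,\qquad |B_T(z)|\le\prod_{n\in T}G_n^*(z_n).
\end{equation}

\subsection{Approximation by polynomials}
Let $Z_T\cong\C^{2|T|}$ be the subspace on which $z_n=0$ for $n\notin T$. Give it Lebesgue measure $dz$ and the probability measure $dm_T=(2/\pi)^{2|T|}e^{-2|z|^2}dz$. For $T=\emptyset$, both are the unit mass at $0$.

\begin{proposition}\label{superpose}
The density $W$ exists and is given by the continuous function
\begin{equation}\label{inversion}
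W(b)=\sum_T\int_{Z_T}B_T(z)\,e_{\bar z}(b)\,dm_T(z).
\end{equation}
Moreover $\|W\|_{L^2(\mu)}\ll1$ for every subgaussian $\mu$, with an absolute constant.
\end{proposition}

\begin{proof}
The function $h_5$ is integrable on $\C^2$. So \eqref{far} and \eqref{pieces} give
\begin{equation}\label{mass}
\sum_T\int_{Z_T}|B_T(z)|e^{|z|^2}dm_T\le\prod_{n\ge1}\bigl(1+O(q^{-n/7})\bigr)\ll1 .
\end{equation}
Since $|e_z(b)|\le e^{|z|^2+|b|^2/2}$, the right side of \eqref{inversion} defines a continuous function $W^*$. By \eqref{gauss}, \eqref{mass} and Minkowski's inequality, $\|W^*\|_{L^2(\mu)}\ll1$.

For $\zeta\in Z_T$, the substitution $z=\zeta+y$ and the mean value property give the reproducing formula
\[
\int B_T(z)e^{2\bar z\cdot\zeta}dm_T(z)=\int B_T(\zeta+y)e^{-2\bar\zeta\cdot y}dm_T(y)=B_T(\zeta).
\]
The two outer expressions ignore the components of $\zeta$ outside $T$, so they agree for every $\zeta\in\C^{2k}$. By \eqref{gauss} and Fubini's theorem, $\int W^*e_\zeta\,d\mg=\sum_TB_T(\zeta)=\int e_\zeta\,d\mep$. Taking $\zeta$ purely imaginary shows that $W^*\mg$ and $\mep$ have the same Fourier transform.
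\end{proof}

\begin{proposition}\label{approx}
For each integer $D\ge1$ there is a polynomial $P_D$ in $b,\bar b$, of degree at most $D$, such that
\begin{align}
\|W-P_D\|_{L^2(\mu)}&\ll_qD^{-(q-4)/4}\quad\text{for every subgaussian }\mu,\label{approx1}\\
\|W-P_D\|_{L^2(\mg)}&\ll_qD^{-(q-2)/4}.\label{approx2}
\end{align}
\end{proposition}

\begin{proof}
Let $\rho=q^{1/(14q)}$ and $\eta^2=\frac12(\rho^2-1)\log\rho$. Put
\[
K=\{z:|z_n|\le\eta\rho^{-2n}\sqrt D\text{ for all }n\}.
\]
Let $W_K$ be the right side of \eqref{inversion} with each integral restricted to $K$. Let $P_D$ be obtained from $W_K$ by replacing $e_{\bar z}$ with $\sum_{d\le D}e_{\bar z,d}$.

For $z\in K$ we have $|\rho\circ z|^2\le\frac12D\log\rho$. Cauchy's formula on $|t|=\rho$ and \eqref{gauss} then give $\|e_{\bar z,d}\|_{L^2(\mu)}\le\rho^{D/2-d}$. Summing over $d>D$ and using \eqref{mass}, we get $\|W_K-P_D\|_{L^2(\mu)}\ll_q\rho^{-D/2}$, which is negligible.

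It remains to bound $W-W_K$. For $p\in\{1,2\}$ and $t>0$ we have $\int_{|y|>t}h_q(y)^p\,dy\ll_qt^{2-pq/2}$. Outside $K$, some $|z_n|$ exceeds $\eta\rho^{-2n}\sqrt D$. So \eqref{far} and \eqref{pieces} give
\[
\int_{Z_T\setminus K}|B_T|^pe^{-p|z|^2}dz\ll_qD^{1-pq/4}\sum_{n\in T}\rho^{npq}\prod_{m\in T}(C_qq^{-m/7})^p .
\]
Now $\sum_{n\in T}\rho^{npq}\le\prod_{m\in T}(2q^{m/14})^p$, and $\prod_m(1+2C_qq^{-m/14})$ converges. Hence
\begin{equation}\label{tail}
\sum_T\Bigl(\int_{Z_T\setminus K}|B_T|^pe^{-p|z|^2}dz\Bigr)^{1/p}\ll_qD^{1/p-q/4}.
\end{equation}
The case $p=1$, with \eqref{gauss} and Minkowski's inequality, gives \eqref{approx1}.

For \eqref{approx2}, note that the monomials $f_a(z)=(2^{|a|}/a!)^{1/2}z^a$ on $Z_T$ are orthonormal for $m_T$, and that $e^{2\bar z\cdot z'}=\sum_a\overline{f_a(z)}f_a(z')$. Let $H$ be $B_T$ times the indicator function of $Z_T\setminus K$. By \eqref{gauss} and Bessel's inequality,
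\[
\Bigl\|\int H(z)e_{\bar z}\,dm_T\Bigr\|_{L^2(\mg)}^2=\sum_a\Bigl|\int H\overline{f_a}\,dm_T\Bigr|^2\le\int|H|^2dm_T .
\]
The interchanges are justified by \eqref{mass}. Now apply the case $p=2$ of \eqref{tail}.
\end{proof}

\section{The chimera}

We now bring in the unitary group and prove Theorems \ref{lf} and \ref{hf}. It is convenient to describe $z_n\in\C^2$ by the linear coordinates $\alpha_n,\ta_n$ for which $2z_n\cdot b_n=\alpha_nb_n+\ta_n\overline{b_n}$. Then
\[
z_n\cdot z_n=\alpha_n\ta_n,\qquad 2|z_n|^2=|\alpha_n|^2+|\ta_n|^2,
\]
and $z_n$ is real exactly when $\ta_n=\overline{\alpha_n}$.

\begin{lemma}\label{cauchy}
The law $\mrm$ of $b$ is subgaussian. Every polynomial in $b,\bar b$ of degree at most $N$ has the same integral under $\mrm$ and $\mg$.
\end{lemma}

\begin{proof}
Let $s_\lambda[\alpha]$ be the Schur function with its $n$th power sum specialized to $-\sqrt n\,\alpha_n$ for $n\le k$, and to $0$ for $n>k$. The Cauchy identity \cite[Chapter I, \S4]{Mac} gives
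\[
e^{\sum\alpha_nb_n(L_M)}=\sum_\lambda s_\lambda[\alpha]s_\lambda(M),\qquad e^{\sum\alpha_n\ta_n}=\sum_\lambda s_\lambda[\alpha]s_\lambda[\ta].
\]
The $s_\lambda(M)$ with at most $N$ parts are orthonormal on $U(N)$, and the others vanish. So $\int e^{2z\cdot b}d\mrm$ is the second sum restricted to partitions with at most $N$ parts.

For real $z$ every term of that sum is nonnegative, which proves the first claim. In general the omitted terms have $|\lambda|>N$, so $\int e_{t\circ z}\,d\mrm\equiv1=\int e_{t\circ z}\,d\mg$ modulo $t^{N+1}$. This is the second claim for the spanning set $e_{z,d}$, $d\le N$.
\end{proof}

In particular \eqref{approx1} applies to $\mrm$. Comparing $W$ with $P_N$ under both measures, we find
\begin{equation}\label{normal}
\int W\,d\mrm=1+O_q(N^{-(q-4)/4}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{hf}]
We may assume that $N$ is also large in terms of $q$. Otherwise there are finitely many pairs $(N,k)$, and Cauchy--Schwarz suffices. Put $D=\lfloor N/2\rfloor\ge k$. By Lemma \ref{cauchy}, $P_D-P_k$ has the same norm under $\mrm$ and $\mg$. So Proposition \ref{approx} gives
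\[
\|W-P_k\|_2\le\|W-P_D\|_2+\|P_D-P_k\|_{L^2(\mg)}\ll_qN^{-(q-4)/4}+k^{-(q-2)/4}\ll_qN^{-\beta(q-2)/4}.
\]
By hypothesis, $\int\phi W\,d\mrm=\int\phi\,(W-P_k)\,d\mrm$. Apply Cauchy--Schwarz and \eqref{normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lf}]
We quote two results. By \cite[Proposition 1.2]{JL}, for $N$ large in terms of $\beta$, the measure $|\mrm-\mg|$ on $\C^k$ has mass at most
\[
\delta=e^{-(1-o(1))N^{1-\beta}\log(N^{1-\beta})}.
\]
By Gaussian hypercontractivity \cite[Chapter 5]{Jan}, a polynomial $\phi$ of ordinary degree at most $k$ satisfies $\|\phi\|_{L^p(\mg)}\le(p-1)^{k/2}\|\phi\|_{L^2(\mg)}$ for $p\ge2$.

Our $\phi$ depends only on $b_1,\dots,b_k$, so $\int\phi W\,d\mg=\int\phi\,d\mep$. Take $p=2\lfloor N/2k\rfloor$. By Lemma \ref{cauchy}, the $L^2$ and $L^p$ norms of $\phi$ are the same under $\mrm$ and $\mg$. H\"older's inequality for the measure $|\mrm-\mg|\le\mrm+\mg$, together with Proposition \ref{superpose}, gives
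\[
\Bigl|\int\phi W\,d\mrm-\int\phi\,d\mep\Bigr|\le\delta^{\frac12-\frac1p}\|\phi\|_{L^p(\mrm+\mg)}\|W\|_{L^2(\mrm+\mg)}\ll\delta^{\frac12-\frac1p}N^{k/2}\|\phi\|_2 .
\]
This is $\delta^{1/2-o(1)}\|\phi\|_2$, because $p\to\infty$ and $\beta<1-\beta$. The case $\phi=1$ gives $\int W\,d\mrm=1+O(\delta^{1/2-o(1)})$. We may divide by this quantity, since $|\int\phi\,d\mep|\le\|W\|_{L^2(\mg)}\|\phi\|_2\ll\|\phi\|_2$.
\end{proof}

\section{Moments}

In this section implied constants may depend on $q,r,\rt$. For $x\in(\C^\times)^R$, put
\[
\phi_x(M)=\prod_{i\le r}\det(I-x_iM)\prod_{j>r}\det(I-x_j^{-1}M^{-1}).
\]
When $x_j=q^{1/2-s_j}$ lies on the unit circle, this is the integrand of Theorem \ref{main}. Let $H$ be a function of $x$ that is symmetric in the first $r$ variables and in the last $\rt$ variables. We express the recipe as the operator
\[
\cR H(x)=\prod_{j>r}x_j^{-N}\sum_{|S|=\rt}\frac{H(x_{S^c};x_S)\prod_{j\in S}x_j^N}{\prod_{i\notin S,\,j\in S}(1-x_i/x_j)} .
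\]
Write $\Delta(x)=\prod_{i<j}(x_j-x_i)$, and let $\Omega$ be the set on which $|\log|x_j||\le R/N$ for all $j$.

\begin{lemma}\label{recipe}
If $H$ is holomorphic where all $|\log|x_j||<\epsilon$, then so is $\cR H$. If also $R/N<\epsilon$, then on the unit torus $|\cR H|\ll N^{r\rt}\sup_\Omega|H|$.
\end{lemma}

\begin{proof}
The sum over $S$ is symmetric in all the variables. Its product with $\Delta(x)$ is holomorphic and alternating, and hence divisible by $\Delta(x)$. By the maximum principle in each variable, it is enough to bound $\cR H$ where $|\log|x_j||=j/N$ for every $j$. There $|x_j|^{\pm N}\ll1$, and $|1-x_i/x_j|\gg1/N$ for $i\ne j$.
\end{proof}

\subsection{Twisted moments of unitary matrices}

\begin{lemma}\label{ratios}
Let $Q,\tilde Q$ be polynomials in one variable, of degree at most $N$ and with constant term $1$, that are sufficiently close to $1$. Put $\varpi(t)=1/(Q(t)\tilde Q(1/t))$. Then
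\[
\int\phi_x\det\varpi(M)\,dM=\int\det\varpi(M)\,dM\cdot\cR\Bigl[\prod_{i\le r}\tilde Q(x_i)\prod_{j>r}Q(1/x_j)\Bigr].
\]
\end{lemma}

\begin{proof}
Put $y_j=1/x_j$. If $M$ has eigenvalues $t_1,\dots,t_N$, then
\[
\phi_x=\pm\prod_{i\le r}y_i^{-N}\prod_lt_l^{-\rt}\prod_{j,l}(y_j-t_l).
\]
By Weyl's integration formula, $\Delta(y)\prod_{i\le r}y_i^N\int\phi_x\det\varpi(M)\,dM$ is a constant multiple of
\[
\Psi(y)=\int_{|t_l|=1}\Delta(y_1,\dots,y_R,t_1,\dots,t_N)\,\Delta(t_1^{-1},\dots,t_N^{-1})\prod_lt_l^{-\rt}\varpi(t_l)\frac{dt_l}{t_l}.
\]
This is an alternating polynomial in $y$.

Let $V$ be the space of polynomials $p(t)$ of degree less than $N+R$ for which the Fourier coefficients of $p\varpi$ with indices $\rt,\dots,\rt+N-1$ vanish. We claim that $\Psi$ lies in $V$ as a function of each $y_j$. To see this, set $y_j=t_0$ and integrate against $t_0^{-\rt-m}\varpi(t_0)\,dt_0/t_0$, where $0\le m<N$. In each monomial of $\Delta(t_1^{-1},\dots,t_N^{-1})$, some $t_l$ has exponent $-m$. The corresponding integrand is antisymmetric in $t_0$ and $t_l$, so its integral vanishes.

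The space $V$ contains the $R$ polynomials
\[
p_m(t)=t^mQ(t)\quad(0\le m<\rt),\qquad p_m(t)=t^{N+m}\tilde Q(1/t)\quad(\rt\le m<R).
\]
When $Q=\tilde Q=1$, these are independent, and so are the $N$ conditions defining $V$. Both facts persist nearby, so the $p_m$ form a basis of $V$. An alternating element of $V^{\otimes R}$ is therefore a multiple of $\det(p_m(y_j))$. Laplace expansion along the first $\rt$ rows gives
\[
\frac{\det(p_m(y_j))}{\Delta(y)}=\sum_{|S|=\rt}\frac{\prod_{j\in S}Q(y_j)\prod_{i\notin S}y_i^N\tilde Q(1/y_i)}{\prod_{i\notin S,\,j\in S}(1-y_j/y_i)} .
\]
This proves the lemma, except that the factor in front of $\cR$ is an unknown constant independent of $x$.

To find it, start from distinct $x_j$, multiply the first $r$ by $\tau$ and the others by $\tau^{-1}$, and let $\tau\to0$. Then $\phi_x\to1$, and the term $S=\{r+1,\dots,R\}$ of $\cR$ tends to $1$. In every other term, the numerator times $\prod_{j>r}x_j^{-N}$ stays bounded, because $Q$ and $\tilde Q$ have degree at most $N$, while the denominator tends to infinity. So the constant is $\int\det\varpi(M)\,dM$.
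\end{proof}

Let $z(x)\in\C^{2k}$ be the point with coordinates
\[
\alpha_n=\frac1{\sqrt n}\sum_{i\le r}x_i^n,\qquad\ta_n=\frac1{\sqrt n}\sum_{j>r}x_j^{-n}\qquad(1\le n\le k).
\]

\begin{lemma}\label{twisted}
If $P$ is a polynomial in $b,\bar b$ of degree at most $N$, then
\[
\int\phi_xP\,d\mrm=\cR H^P(x),\qquad\text{where}\quad H^P(x)=\int e_{z(x)}P\,d\mg .
\]
\end{lemma}

\begin{proof}
By continuity we may take the $x_j$ distinct. Let $z\in\C^{2k}$ be arbitrary, with coordinates $\alpha_n,\ta_n$. Let $Q$ and $\tilde Q$ be the Taylor polynomials of degree $N$ of $\exp(\sum\alpha_nt^n/\sqrt n)$ and $\exp(\sum\ta_nt^n/\sqrt n)$. Apply Lemma \ref{ratios} to $Q(\tau t)$ and $\tilde Q(\tau t)$, for small $\tau$, and work modulo $\tau^{N+1}$.

To this order, $\det\varpi(M)$ equals $e^{2(\tau\circ z)\cdot b}$. By Lemma \ref{cauchy}, its integral equals $e^{(\tau\circ z)\cdot(\tau\circ z)}$. The function inside $\cR$ equals $e^{2(\tau\circ z)\cdot z(x)}$. Using \eqref{gauss}, we obtain
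\[
\int\phi_x\,e_{\tau\circ z}\,d\mrm\equiv\cR\Bigl[\int e_{z(x)}e_{\tau\circ z}\,d\mg\Bigr]\pmod{\tau^{N+1}}.
\]
This is the lemma for the spanning set $e_{z,d}$, $d\le N$.
\end{proof}

\subsection{The arithmetic factor}
Put $H_k(x)=B(z(x))=\int e_{z(x)}W\,d\mg$.

\begin{lemma}\label{arith}
As $k\to\infty$, $H_k$ converges to a holomorphic function $H_\infty$ on the region where $|x_i|<q^{1/14}$ for $i\le r$ and $|x_j|>q^{-1/14}$ for $j>r$. On this region $H_k=H_\infty+O(q^{-k/14})$. Moreover $\MT_N^{r,\rt}=\cR H_\infty$.
\end{lemma}

\begin{proof}
In this region $|z_n(x)|\le Rq^{n/14}$. Hence $G_n^*(z_n(x))\ll q^{-n/14}$, by \eqref{near} for large $n$ and by \eqref{far} for the others. By \eqref{pieces}, for $k'>k$,
\[
|H_{k'}-H_k|\le\sum_{T:\ \max T>k}\ \prod_{n\in T}O(q^{-n/14})\ll q^{-k/14}.
\]
This proves the first two claims.

Now suppose that $|x_i|<q^{-1/2}$ for $i\le r$ and $|x_j|>q^{1/2}$ for $j>r$. The Euler products then converge absolutely and uniformly in $\xi$. As $k\to\infty$, the function $e_{z(x)}(b(L_\xi))$ tends uniformly to
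\[
\prod_{i\le r<j}(1-x_i/x_j)\ \prod_{i\le r}\Bigl(\sum_f\xi(f)|f|^{-s_i}\Bigr)\prod_{j>r}\Bigl(\sum_f\overline{\xi(f)}|f|^{s_j-1}\Bigr),
\]
where $\xi$ is extended multiplicatively to monic $f$. Take expectations and use $\mathbb E\,\xi(f)\overline{\xi(f')}=1_{f=f'}$. We find that $H_\infty(x)/\prod_{i\le r<j}(1-x_i/x_j)$ is the inner sum of $\MT_N^{r,\rt}$ for $S=\{r+1,\dots,R\}$. It therefore provides the meromorphic continuation of that sum. The other $S$ follow by permuting the variables.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For bounded $N$ both sides are bounded, by Lemmas \ref{recipe} and \ref{arith}. So let $N$ be large, let $x$ lie on the unit torus, and put $P=P_N$ and $\varepsilon=N^{-(q-4)/4}$.

The function $|\phi_x|^2$ is itself of the form $\phi$, with $(r,\rt)$ replaced by $(R,R)$. Lemma \ref{twisted} for the constant polynomial $1$, followed by Lemma \ref{recipe}, gives $\|\phi_x\|_2\ll N^{R^2/2}$. By Cauchy--Schwarz, \eqref{approx1} for $\mrm$, and Lemma \ref{twisted},
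\[
\int\phi_xW\,d\mrm=\cR H^P(x)+O(N^{R^2/2}\varepsilon).
\]

For $x'\in\Omega$ we have
\[
|z(x')|^2\le\frac{r^2+\rt^2}2\sum_{n\le k}\frac{e^{2Rn/N}}n\le\frac{r^2+\rt^2}2\log N+O(1).
\]
By \eqref{gauss}, \eqref{approx1} for $\mg$, and Lemma \ref{arith}, it follows that
\[
|H^P(x')-H_\infty(x')|\le e^{|z(x')|^2}\|P-W\|_{L^2(\mg)}+O(q^{-k/14})\ll N^{(r^2+\rt^2)/2}\varepsilon .
\]
Lemma \ref{recipe} multiplies this error by $N^{r\rt}$. Hence
\[
\int\phi_xW\,d\mrm=\cR H_\infty(x)+O(N^{R^2/2}\varepsilon)=\MT_N^{r,\rt}(s_1,\dots,s_R)+O(N^{R^2/2}\varepsilon).
\]
Finally we divide by \eqref{normal}. The main term is $O(N^{r\rt})$ by Lemma \ref{recipe}, so the division changes it by an amount within the error. \qed

\end{document}
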